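\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Esq}{E_{\mathrm{sq}}}

\begin{document}

\title{Capacity for entangling disparate multimode quantum memories with photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum memories made of different materials differ in efficiency and in the number of modes they hold. We ask how much entanglement a central source can establish between two such memories if it may emit any state of photonic qubits. When all efficiencies are at least 50\%, we find the capacity in closed form, for arbitrary mode numbers and mode-dependent efficiencies. An optimal source sends Bell pairs into the worst modes and a quantum code into the best modes of the larger memory. For arbitrary efficiencies, no source outperforms photon pairs by more than a factor of two. This factor is sharp, and the advantage disappears as the efficiencies tend to zero. The same statements hold for secret key. Our results are theoretical and assume that loss is the only imperfection.
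\end{abstract}

\maketitle

A quantum network assembled from different physical platforms must entangle nodes that have little in common. Grimau Puigibert \emph{et al.}~\cite{source} did so for an erbium-doped fibre and a thulium-doped crystal, which they fed with time-bin entangled photon pairs. Their memories differed in wavelength, by a factor of four in efficiency, and by a factor of almost seven in time-bandwidth product. Later experiments have heralded entanglement between rare-earth memories~\cite{heralded}, violated a Bell inequality with two of them across 14.5~km~\cite{zhu}, entangled one with a trapped ion~\cite{wang}, and stored more than 8000 modes~\cite{gelmini}. This raises the question of how much entanglement two given memories can receive from a central source, and whether photon pairs are the best way to deliver it.

The closest earlier work is by Chen \emph{et al.}~\cite{chen}, who defined the capacity of a central source. For two erasure channels with transmissions $a$ and $b$, used equally often, they gave the value $ab$, which Bell pairs attain. This describes memories of equal size and uniform efficiency. Their converse uses a lemma that fails for quantum codes (see the Supplemental Material), but we confirm the value by a different method. Sun and Jafar~\cite{sunjafar} studied the related task of storing a quantum message when both the storage and the assisting entanglement suffer erasures.

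Here we allow the memories to differ in size, and every mode to have its own efficiency. We determine the capacity exactly in a broad regime, where it can be almost twice the best photon-pair rate, and we prove that a factor of two is never exceeded.

\emph{Setup.}
Alice's memory has $n_A$ slots and Bob's has $n_B\ge n_A$. A slot holds one qubit carried by one photon, for instance in two time bins. The photon in slot $i$ survives with probability $a_i$ at Alice and $b_i$ at Bob, independently of all others. These efficiencies include transmission and coupling. An empty slot is orthogonal to an occupied one, so each slot is an erasure channel. We call one use of all slots a \emph{filling}.

The source may emit any state of the qubits, entangled across any number of fillings. It may receive public messages between emissions, but it keeps no quantum memory. Alice and Bob may apply arbitrary local operations with two-way classical communication (LOCC). The capacity $C$ is the largest number of ebits per filling that they can obtain with asymptotically vanishing error. The key capacity $K\ge C$ is defined likewise, against an adversary who holds the lost photons, the public messages and a purification of the emitted state.

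The benchmark is an ideal, deterministic source of Bell pairs. By the rearrangement inequality, its best rate is
\begin{equation}
P=\sum_{j=1}^{n_A}a_j^{\downarrow}b_j^{\downarrow},
\end{equation}
where the arrows denote decreasing order. The dimensions of the surviving systems give the elementary upper bound $\min\{\sum_i a_i,\sum_j b_j\}$.

\emph{Results.}
First, suppose that all $b_j\ge1/2$. Bob's memory then has quantum capacity $Q=\sum_j(2b_j-1)$~\cite{bds}. Number the slots of each memory from \emph{worst to best}, and define $\Lambda$ and $\lambda_1,\dots,\lambda_{n_A}$ by
\begin{align}
\Lambda&=\max\Big\{0,\frac{n_A-Q}{2}\Big\},\nonumber\\
\sum_{j=1}^{k}\lambda_j&=\min\Big\{\Lambda,\sum_{j=1}^{k}(1-b_j)\Big\},\quad 1\le k\le n_A.
\label{eq:lambda}
\end{align}

\begin{theorem}\label{thm:exact}
Let all $b_j\ge 1/2$. Let all $a_i\ge1/2$ or, more generally, let all $a_i$ lie in $[1/(2m),1/m]$ for some integer $m\ge1$. Then
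\begin{equation}
C=K=\sum_{j=1}^{n_A}a_j(1-\lambda_j).
\label{eq:capacity}
\end{equation}
\end{theorem}

The source that attains Eq.~(\ref{eq:capacity}) links the worst slots of the two memories by Bell pairs. It entangles Alice's other slots with the logical qubits of an erasure code that occupies the rest of Bob's memory. Equation~(\ref{eq:lambda}) fixes the division so that this code runs at capacity. For $n_A=n_B$ we find $C=P$.

A poor slot can therefore be valuable. For $a=(0.6,0.9)$ and $b=(0.75,0.75)$ we have $C=P=1.125$. Now give Bob a third slot of efficiency $0.5$. It has no quantum capacity, and the best pair source leaves it unused. Yet it raises $C$ to $1.2$, because it frees a better slot for coding.

The main work lies in the converse, which covers all states of any number of photons. We express the mutual information between the surviving photons through the entropy of the lost ones. Strong subadditivity then lets us replace the actual loss pattern by nested patterns in which every loss probability is $0$ or $1/2$. For these, the symmetry between lost and surviving photons gives a tight bound.

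Next, we drop all conditions on the efficiencies.

\begin{theorem}\label{thm:two}
Let $\eta$ be the largest of all the $a_i$ and $b_j$. Then
\begin{equation}
P\le C\le K\le P\,\min\Big\{2,\frac1{1-\eta}\Big\}.
\label{eq:two}
\end{equation}
No constant smaller than $2$ bounds $C/P$ for all memories.
\end{theorem}

Surplus modes thus cannot compensate for low efficiency. If no slot exceeds 2\%, no source improves on ideal pairs by more than 2.1\%, however large Bob's memory is.

Finally, we specialize to memories with one efficiency each.

\begin{theorem}\label{thm:uniform}
Let all $a_i=a$ and all $b_j=b$, with $0<a,b\le1$. If $b\ge1/2$, then
\begin{equation}
C=K=a\,\min\Big\{n_A,\frac{n_A+(2b-1)n_B}{2}\Big\}.
\label{eq:uniform}
\end{equation}
If $b\le1/2$, then
\begin{equation}
ab\,n_A\le C\le K\le \frac{a\,n_A}{\lfloor 1/b\rfloor}.
\label{eq:low}
\end{equation}
In this range $C=K=ab\,n_A$ whenever $1/b$ is an integer or $n_A=n_B$. For every $b\le 1/2$, the rate $ab\,n_A$ is optimal among sources of stabilizer states.
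\end{theorem}

Table~\ref{tab:rates} applies Theorem~\ref{thm:uniform} to the memories of Ref.~\cite{source}. Their time-bandwidth products, 48 for erbium and 320 for thulium, correspond nominally to $n_A=24$ and $n_B=160$ time-bin qubits. At the measured efficiencies, ideal photon pairs are exactly optimal. At 56\%, a value reached with an impedance-matched cavity~\cite{sabooni}, the optimal source delivers 61\% more entanglement than any source of qubit pairs.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$a$ & $b$ & Pairs, $P$ & Capacity, $C$ & Dimension bound\\
\hline
0.5\% & 2\% & 0.0024 & 0.0024 & 0.12\\
56\% & 56\% & 7.53 & 12.10 & 13.44\\
90\% & 90\% & 19.44 & 21.60 & 21.60
\end{tabular}
\end{ruledtabular}
\caption{Ebits per filling for $n_A=24$ and $n_B=160$. The first and last rows use the measured and the projected device efficiencies of Ref.~\cite{source}.}
\label{tab:rates}
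\end{table}

Six photons suffice to see an advantage. Take $n_A=2$, $n_B=4$, and the $[[4,2,2]]$ code, which corrects one erasure~\cite{grassl}. The yield is $2a(4b^3-3b^4)$, which exceeds $2ab$ for $(1+\sqrt{13})/6<b<1$.

\emph{Conclusion and discussion.}
We have found the optimal way to entangle two efficient multimode memories of any sizes, and a sharp limit on the advantage over photon pairs for all memories. The resulting ebits are heralded before any measurement setting is chosen. They therefore allow an event-ready Bell test~\cite{eventready} with a CHSH value approaching $2\sqrt2$ and no fair-sampling assumption.

We report no experiment. Attaining the capacity requires multi-photon entangled states, non-destructive detection of occupied slots, and ideal decoding. The formula is also not complete: outside the cases above, we know the capacity only within the bounds (\ref{eq:two}) and (\ref{eq:low}). All proofs are in the Supplemental Material.

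\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Materials: Capacity for entangling disparate multimode quantum memories with photons}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Entropies are in bits, and we write $\alpha_i=1-a_i$ and $\beta_j=1-b_j$. We first construct the optimal source, then collect the entropic tools, and then prove the upper bounds.

\subsection{Partially encoded source}

Assume that all $b_j\ge1/2$, and number the slots from worst to best. Since
\[
\sum_{j\le n_A}\beta_j=\tfrac12\Big[n_A-\sum_{j\le n_A}(2b_j-1)\Big]\ge\Lambda,
\]
Eq.~(\ref{eq:lambda}) gives
\begin{equation}
0\le\lambda_j\le\beta_j,\qquad \sum_{j\le n_A}\lambda_j=\Lambda .
\label{eq:sumlambda}
\end{equation}
Put $w_j=\lambda_j/\beta_j$, with $w_j=0$ if $\beta_j=0$ or $j>n_A$. In a fraction $w_j$ of the fillings, the source sends a Bell pair into slot $j$ of both memories.

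An erasure channel with transmission $b_j$ carries qubits at any rate below $2b_j-1$ with entanglement fidelity tending to one~\cite{bds}. The remaining uses of Bob's slots therefore support, per filling, the rate
\[
\sum_j(1-w_j)(1-2\beta_j)=Q+2\Lambda-\sum_j w_j\ \ge\ n_A-\sum_j w_j .
\]
The right-hand side is the number of Alice's remaining slots per filling. For all but an arbitrarily small fraction of these slots, the source prepares a Bell pair, sends one half to Alice, and encodes the other half for Bob.

Bob decodes, both parties announce which slots are occupied, and they discard the incomplete pairs. The rate tends to
\[
\sum_{j\le n_A}\big[w_ja_jb_j+(1-w_j)a_j\big]=\sum_{j\le n_A}a_j(1-\lambda_j).
\]
This proves the lower bound in Theorem~\ref{thm:exact}.

\subsection{Entanglement in lossy memories}

\subsubsection{Squashed entanglement}

The squashed entanglement is $\Esq(S:T)=\frac12\inf I(S:T|Z)$, where the infimum runs over extensions $Z$ of the state. We use three published facts.
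\begin{enumerate}
\item[(i)] $\Esq$ is convex, additive on tensor products, and non-increasing on average under LOCC. It is at most the number of qubits on either side~\cite{cw}.
\item[(ii)] It is monogamous: $\Esq(S_1S_2:T)\ge\Esq(S_1:T)+\Esq(S_2:T)$~\cite{kw}.
\item[(iii)] A state that is $\varepsilon$-close to a private state with $k$ key bits has $\Esq\ge k-(k+1)\delta(\varepsilon)$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$, independently of all dimensions~\cite{wilde}. This includes states close to $k$ ebits.
\end{enumerate}

Fix a pure state of the emitted qubits. Let $S$ and $T$ be the random sets of qubits that survive at Alice and at Bob, and define
\[
Y(a,b)=\E\,\Esq(S:T).
\]
By convexity, the stored state has squashed entanglement at most $Y(a,b)$. Convexity also extends any bound valid for all pure sources to mixed sources.

A block of $N$ fillings is a single filling with both efficiency lists repeated $N$ times. Each upper bound $c$ that we prove for $Y$ becomes $Nc$ under this repetition. By (i), any protocol with $N$ fillings in total thus ends with $\Esq\le Nc$, even with public communication between emissions. By (iii), $C\le K\le c$. It therefore suffices to bound $Y$ for pure states.

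Suppose that $m$ is a positive integer with $ma_i\le1$ for all $i$. Draw a random set with inclusion probabilities $ma_i$, and assign each of its qubits uniformly to one of $m$ parts. Each part is distributed as $S$, so (ii) gives
\begin{equation}
Y(a,b)\le Y(ma,b)/m .
\label{eq:scale}
\end{equation}
The same holds on Bob's side.

\subsubsection{Entropy deficit}

For a set $X$ of emitted qubits with von Neumann entropy $H(X)$, define the deficit $\Delta(X)=|X|-H(X)\ge0$. Let $\Delta(x,y)$ be its mean when Alice's qubit $i$ is included with probability $x_i$ and Bob's qubit $j$ with probability $y_j$, all independently.

This function is affine in each coordinate. Its first partial derivatives lie in $[0,2]$, because adding a qubit changes the entropy by at most one. Its mixed second derivatives are non-negative, by strong subadditivity. In a pure state, complementary sets have equal entropy, so
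\begin{equation}
\Delta(x,y)-\Delta(\one-x,\one-y)=\sum_i(2x_i-1)+\sum_j(2y_j-1).
\label{eq:pure}
\end{equation}
Here $\one$ is the all-ones vector. We write $\one_U$ for the indicator vector of a set $U$.

The first lemma is a form of Lorentz's rearrangement inequality~\cite{lorentz}.

\begin{lemma}\label{lem:round}
Let $s$ be a real random variable, and let $z(s)=(x(s),y(s))$ be a vector of probabilities whose coordinates are non-increasing in $s$. Then $\Delta(\E z(s))\le\E\,\Delta(z(s))$.
\end{lemma}

\begin{proof}
Since $\Delta$ is affine in each coordinate, the left-hand side equals $\E\,\Delta(z_1(s_1),z_2(s_2),\dots)$ with independent copies $s_k$ of $s$. We merge these copies one at a time. Let $g(s,s')$ be the value of $\Delta$ when the first $k$ coordinates use $s$, the next one uses $s'$, and the others are held fixed. Non-negative mixed derivatives imply
\[
g(s,s)+g(s',s')\ge g(s,s')+g(s',s).
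\]
Replacing $s'$ by $s$ therefore does not lower the mean.
\end{proof}

\begin{lemma}\label{lem:half}
For any sets $U$ of Alice's qubits and $V$ of Bob's qubits,
\[
\Delta(\tfrac12\one_U,\tfrac12\one_V)\le\min\Big\{\tfrac12|U|+\Delta(0,\tfrac12\one_V),\ \tfrac12|V|+\Delta(\tfrac12\one_U,0)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $X\subseteq U$ and $W\subseteq V$ be independent, uniformly random subsets. Weak monotonicity of the entropy states that $H(X|W)+H(X|V\setminus W)\ge0$. The sets $W$ and $V\setminus W$ have the same distribution, so $\E H(X|W)\ge0$. Averaging the identity
\[
\Delta(X\cup W)=|X|+\Delta(W)-H(X|W)
\]
gives the first bound. The second follows by symmetry.
\end{proof}

\subsection{Upper bounds}

\subsubsection{Proof of Theorem~\ref{thm:exact}}

The right-hand side of Eq.~(\ref{eq:capacity}) is linear under a rescaling of $a$. By Eq.~(\ref{eq:scale}), it suffices to treat $m=1$, where all $\alpha_i,\beta_j\le1/2$. If $\Lambda=0$, the claim is the dimension bound $Y\le\E|S|$. We may thus assume $2\Lambda=n_A-Q>0$.

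Put $D=\Delta(a,0)+\Delta(0,b)$. Taking a trivial extension $Z$ and using Eq.~(\ref{eq:pure}), we obtain
\begin{equation}
2Y\le\E\,I(S:T)=\Delta(a,b)-D=2\sum_ia_i-2\Lambda+\Delta(\alpha,\beta)-D .
\label{eq:start}
\end{equation}
It remains to bound $\Delta(\alpha,\beta)$.

Let $s$ and $t$ be uniform on $[0,1/2]$, and define the nested sets $U_s=\{i:\alpha_i>s\}$ and $V_t=\{j:\beta_j>t\}$. The lists $\alpha$ and $\beta$ are non-increasing, so
\[
\E\,\tfrac12\one_{U_s}=\alpha,\qquad \E\,\tfrac12\one_{V_t}=\beta,\qquad \Pr(|U_s|\ge j)=2\alpha_j,\qquad \Pr(|V_t|\ge j)=2\beta_j .
\]
We bound $\Delta(\frac12\one_U,\beta)$ in two ways, for an arbitrary set $U$ of Alice's qubits.

All efficiencies are at least $1/2$ and $\Delta$ is non-decreasing. Both deficits on the right-hand side of Lemma~\ref{lem:half} are therefore at most $D$. Lemmas~\ref{lem:round} and~\ref{lem:half} give the first bound,
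\begin{equation}
\Delta(\tfrac12\one_U,\beta)\le\E_t\,\Delta(\tfrac12\one_U,\tfrac12\one_{V_t})\le D+\tfrac12\E_t\min\{|U|,|V_t|\}=D+\sum_{j\le|U|}\beta_j .
\label{eq:first}
\end{equation}

For the second bound, Eq.~(\ref{eq:pure}) gives $\Delta(\one,\beta)=\Delta(0,b)+2\Lambda$. Monotonicity, Lemma~\ref{lem:round} and $\beta_j\le b_j$ then yield
\begin{equation}
\Delta(\tfrac12\one_U,\beta)\le\Delta(\tfrac12\one,\beta)\le\tfrac12\Delta(\one,\beta)+\tfrac12\Delta(0,\beta)\le\Lambda+\Delta(0,b)\le D+\Lambda .
\label{eq:second}
\end{equation}

By Eq.~(\ref{eq:lambda}), the smaller of the bounds (\ref{eq:first}) and (\ref{eq:second}) is $D+\sum_{j\le|U|}\lambda_j$. Applying Lemma~\ref{lem:round} on Alice's side, we find
\[
\Delta(\alpha,\beta)\le\E_s\,\Delta(\tfrac12\one_{U_s},\beta)\le D+\E_s\sum_{j\le|U_s|}\lambda_j=D+2\sum_j\alpha_j\lambda_j .
\]
The state-dependent term $D$ cancels in Eq.~(\ref{eq:start}). With Eq.~(\ref{eq:sumlambda}), we conclude that
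\[
Y\le\sum_ja_j-\sum_j\lambda_j+\sum_j\alpha_j\lambda_j=\sum_ja_j(1-\lambda_j).
\]
This matches the rate of the partially encoded source. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:two}}

At low efficiency, the mutual information can be dominated by classical correlations. Following the idea of Ref.~\cite{tgw}, we condition on part of the lost light. We choose the size of this part at random.

Let $u$ and $v$ be independent and uniform on $[0,1]$. Include each lost qubit in $Z$ independently, with probability $u$ on Alice's side and $v$ on Bob's side. Then $2Y\le\E\,I(S:T|Z)$.

In this proof we number the slots from best to worst and pad the lists with zeros to a common length $n$. We also set $a_{n+1}=b_{n+1}=0$. For $s,t\in[0,\eta]$, cap the efficiencies at $\hat a_i=\min\{a_i,s\}$ and $\hat b_j=\min\{b_j,t\}$, and put
\[
x_i^-=u(1-\hat a_i),\qquad x_i^+=u+(1-u)\hat a_i,\qquad y_j^-=v(1-\hat b_j),\qquad y_j^+=v+(1-v)\hat b_j .
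\]
The mean conditional mutual information for the capped efficiencies is
\[
G(s,t)=\E_{u,v}\big[\Delta(x^+,y^+)-\Delta(x^+,y^-)-\Delta(x^-,y^+)+\Delta(x^-,y^-)\big].
\]
Thus $G(0,0)=0$ and $2Y\le G(a_1,b_1)$.

Write $h_i^\pm(y)=\partial_{x_i}\Delta(x^\pm,y)$. These functions take values in $[0,2]$, are non-decreasing in $y$, and do not otherwise depend on $v$. Differentiating with respect to one capped efficiency gives
\[
\frac{\partial G}{\partial\hat a_i}=\E_{u,v}\Big\{(1-u)\big[h_i^+(y^+)-h_i^+(y^-)\big]+u\big[h_i^-(y^+)-h_i^-(y^-)\big]\Big\}.
\]
Let $h$ be either function, and set $f(w)=h(w\one)$. Since $y_j^-\ge v(1-t)$ and $y_j^+\le v(1-t)+t$, we have for $t<1$
\[
\E_v\big[h(y^+)-h(y^-)\big]\le\frac1{1-t}\int_0^{1-t}\big[f(w+t)-f(w)\big]\,dw=\frac1{1-t}\Big[\int_{1-t}^1f-\int_0^tf\Big]\le\frac{2t}{1-t}.
\]
For every $t$, the left-hand side is also at most $2$.

Let $\kappa=\min\{2,1/(1-\eta)\}$. For $t\le\eta$ we have $\min\{1,t/(1-t)\}\le\kappa t$. Hence $\partial G/\partial\hat a_i\le2\kappa t$, and by symmetry $\partial G/\partial\hat b_j\le2\kappa s$.

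Now move $(s,t)$ along the straight segment from $(a_{k+1},b_{k+1})$ to $(a_k,b_k)$. Only the first $k$ capped efficiencies on each side change, so
\[
dG\le2\kappa k\,(t\,ds+s\,dt)=2\kappa k\,d(st).
\]
Summing over the segments gives
\[
Y\le\kappa\sum_{k=1}^nk\,(a_kb_k-a_{k+1}b_{k+1})=\kappa P .
\]

For sharpness, take uniform efficiencies with $a=1$, $b>1/2$ and $n_B\ge n_A/(2b-1)$. Theorem~\ref{thm:exact} gives $C/P=1/b$, which tends to $2$ as $b\to1/2$. \hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:uniform}: arbitrary sources}

Any $a>0$ lies in $[1/(2m),1/m]$ for $m=\lfloor1/a\rfloor$. For $b\ge1/2$, Theorem~\ref{thm:exact} thus gives $C=K=a(n_A-\Lambda)$, which is Eq.~(\ref{eq:uniform}).

For $b\le1/2$, put $m'=\lfloor1/b\rfloor$. Equation~(\ref{eq:scale}) and the dimension bound give
\[
Y(a,b)\le Y(a,m'b)/m'\le an_A/m'.
\]
This proves Eq.~(\ref{eq:low}), whose two sides agree when $1/b$ is an integer. If $n_A=n_B$, we use $m'b\ge1/2$ instead. The proof of Theorem~\ref{thm:exact} then gives $Y(a,m'b)\le am'b\,n_A$, and hence $Y(a,b)\le ab\,n_A$.

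\subsubsection{Proof of Theorem~\ref{thm:uniform}: stabilizer sources}

We use Katona's circle method~\cite{katona}, with a dimension count of the kind that appears in index coding on circular networks~\cite{mcj}. For a fixed state, $Y$ is a polynomial in $b$. We may therefore take $b=q/p$ with integers $p\ge2q$.

Fix $S$. Up to local Clifford operations, a stabilizer state on $S$, $T$ and the remaining qubits is a product of Bell pairs, GHZ states and single-qubit states~\cite{bfg}. Hence $\Esq(S:T)$ equals the number $e(T)$ of Bell pairs between $S$ and $T$.

The Pauli operators on $S$, taken modulo phases, form a binary symplectic space of dimension $2|S|$. Those acting on Alice's halves of these Bell pairs form a non-degenerate subspace $L(T)$ of dimension $2e(T)$. Every element of $L(T)$ is the restriction to $S$ of a stabilizer supported on $S\cup T$. If $T$ and $T'$ are disjoint, two such stabilizers commute and overlap only on $S$. The subspaces $L(T)$ and $L(T')$ are then symplectically orthogonal.

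Place each of Bob's qubits independently and uniformly in one of $p$ cells on a circle. Let $T_i$ consist of the qubits in cells $i,\dots,i+q-1$, with indices modulo $p$. Each $T_i$ is distributed as $T$. For a fixed placement, put $L_i=L(T_i)$ and
\[
d_\ell=\frac1p\sum_{i=1}^{p}\dim(L_i+L_{i+1}+\dots+L_{i+\ell}).
\]
Submodularity of dimension gives $d_{\ell+1}+d_{\ell-1}\le2d_\ell$, so $d_\ell$ is concave in $\ell$.

Let $r=\lfloor p/q\rfloor-1\ge1$. The sets $T_i,T_{i+q},\dots,T_{i+rq}$ are disjoint. Their subspaces are non-degenerate and mutually orthogonal, hence linearly independent. Thus $d_{rq}\ge(r+1)d_0$. Since $0\le p-2q\le rq$, concavity gives
\[
d_{p-2q}\ge d_0+\frac{p-2q}{q}\,d_0 .
\]

On the other hand, $T_{i-q}$ is disjoint from each of $T_i,\dots,T_{i+p-2q}$. The non-degenerate subspace $L_{i-q}$ is then orthogonal to the sum of their subspaces, and meets that sum only in zero. Hence $d_{p-2q}+d_0\le2|S|$.

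Together, the last two inequalities give $d_0\le2b|S|$. Averaging over the placement and over $S$ yields $Y\le b\,\E|S|=ab\,n_A$. \hfill$\square$

\subsection{Relation to earlier bounds}

The case $n_A=n_B$ of Theorem~\ref{thm:uniform} agrees with Theorem~3 of Ref.~\cite{chen}. Two other statements in the arXiv text that we consulted conflict with our results.

Lemma~1 there, on which that converse rests, implies that $k$ lossless qubits on one side and $n$ qubits of transmission $b$ on the other yield at most $kb$ ebits. The $[[4,2,2]]$ code is a counterexample. At $k=2$, $n=4$ and $b=0.9$, it yields $1.8954$ ebits, against the claimed maximum of $1.8$.

Theorem~4 there states that the smaller of one channel's quantum capacity and the other channel's LOCC-assisted capacity is achievable. At $a=1/2$ and $b=3/4$ with equal sizes, this would give $1/2$ ebit per slot, above the capacity $ab=3/8$. The construction must encode the partners of all of Alice's photons, including those that are later lost, and this needs a larger quantum capacity than the stated one. We use neither statement.

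\subsection{Future improvements}

For uniform memories, one case remains open: $n_B>n_A$ and $b<1/2$, with $1/b$ not an integer. The two sides of Eq.~(\ref{eq:low}) then differ by a factor below $\min\{3/2,1/(1-b)\}$. A source that beats photon pairs in this range would have to emit non-stabilizer states.

Our model also fixes one photon per qubit and neglects noise other than loss. Encodings with a variable photon number, as well as dephasing and background photons in the memories, lie outside it.

\end{document}
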